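# Gaussian Multiterminal Source Coding with Non-Signaling Encoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distributed lossy compression of Gaussian sources when the encoders cannot communicate but may share any non-signaling correlation. We obtain in closed form the minimum sum rate of the symmetric quadratic Gaussian CEO problem, for any number of encoders. The formula holds at all distortions if the noise variance does not exceed the source variance, and below an explicit distortion threshold otherwise. It is strictly smaller than the unassisted sum rate. We also determine the sum rate for reproducing equicorrelated Gaussian sources in an explicit low-distortion range. The forward part makes the quantization errors cancel in their sum, and the converse integrates a Fisher information matrix along a curved path of covariances. The converse remains valid when the encoders and the decoder share entanglement.

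## I. Introduction

In the CEO problem [1], several encoders observe noisy versions of one source and describe them separately to a decoder. Since no encoder sees the other observations, their quantization errors accumulate. Separation, however, requires only that no encoder can signal to another. Quantum entanglement and the more general non-signaling correlations [2] respect this requirement, yet allow coordination that shared randomness does not.

This paper asks how much of the rate in Gaussian multiterminal source coding is forced by the absence of signaling alone. We begin with what is known without assistance, and with the corresponding work on channels.

### A. Literature Review

Viswanathan and Berger [3] showed that, with many encoders, the distortion in the quadratic Gaussian CEO problem is inversely proportional to the sum rate. Oohama [4] found the exact many-encoder tradeoff. The rate region for finitely many encoders is due to Oohama [5] and to Prabhakaran, Tse, and Ramchandran [6]. Wagner, Tavildar, and Viswanath [7] solved the Gaussian two-encoder problem and found the sum rate for positively equicorrelated sources. In all these cases, Berger–Tung coding [8, Ch. 12] with independent Gaussian test-channel noises is optimal.

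Nonlocal assistance has been studied more extensively for channels. Correlations shared by the senders can enlarge the capacity regions of interference and multiple-access channels [9], [10], and a regularized formula is known for entangled senders [11]. Non-signaling correlations that include the receiver are treated in [12], [13]. Yao and Jafar [14] recently obtained unbounded entanglement gains for channels with causal state information. We know of no published counterpart of the exact results [4]–[7] for non-signaling encoders.

### B. Notation and Problem Setup

Logarithms are natural. Let $L\ge2$, let $\mathbf 1\in\mathbb R^L$ be the all-ones vector, and let $e_k$ be the $k$th unit vector. With $\Pi=\mathbf 1\mathbf 1^T/L$, write
$$[\alpha,\beta]\triangleq\alpha\Pi+\beta(I-\Pi).$$
The subscript $-k$ deletes the $k$th component. The symbol $H$ denotes Shannon or von Neumann entropy, and $h$ denotes differential entropy.

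Encoder $k$ observes $n$ independent copies of
$$Y_k=X+N_k,\qquad k=1,\dots,L,$$
where $X\sim\mathcal N(0,\sigma_X^2)$ and $N_1,\dots,N_L\sim\mathcal N(0,\sigma^2)$ are independent, with $\sigma_X,\sigma>0$. The vector $Y$ has covariance $K_Y=[\lambda,\sigma^2]$, where $\lambda\triangleq\sigma^2+L\sigma_X^2$.

In the *CEO problem*, the decoder reproduces $X$ with mean squared error $D$. In the *direct problem*, it reproduces every $Y_k$ with mean squared error $d$.

### C. Related Work and Our Approach

Non-signaling boxes allow a distributed Boolean function to be computed with one bit per sender [15]. This does not settle our problem, in which an encoder may have far less than one bit per sample.

Our codes instead produce negatively correlated quantization errors. Such errors also appear in correlated rounding for mean estimation [16] and in sensing with squeezed light [17]. We start from soft covering [18], which gives only approximate non-signaling. To make the condition exact, we let encoders abort and fix the abort probabilities by inclusion–exclusion, as in the parametrization of Collins and Gisin [19].

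The converse uses an auxiliary variable that makes the optimal descriptions conditionally independent, an idea going back to Ozarow [20]. It also uses de Bruijn's identity, which was applied to the vector CEO problem in [21], and an entropy bound in the spirit of information causality [22]. Classical CEO converses rely on the independence of the messages given $X$, which fails here. What survives is that deleting the $k$th message annihilates the $k$th row of a Fisher information matrix. We find a path of integration along which this property alone gives a tight bound.

### D. Summary of Contributions

- **Inner bound.** Theorem 1 allows test-channel noise with an arbitrary covariance, at a rate penalty equal to its dual total correlation. It strictly improves the unassisted CEO sum rate for all parameters (Corollary 1).
- **Outer bound.** Theorem 2 applies to all non-signaling codes, including codes in which all $L+1$ terminals share entanglement.
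- **Complete theorems.** Theorems 3 and 4 give the exact sum rates of the CEO and direct problems in the ranges described in the abstract.

Section II contains the definitions. Sections III and IV give the inner bound and its symmetric cases, and Section V proves the converse. Section VI presents examples and the cases that remain open, and Section VII concludes. Two proofs are deferred to the Appendix.

## II. Preliminaries

### A. Definitions

Let $y=(y_1,\dots,y_L)$, with $y_k\in\mathbb R^n$, denote the observed blocks.

**Definition 1.** A *non-signaling code* of length $n$ consists of finite message sets $\mathcal M_1,\dots,\mathcal M_L$, a finite-dimensional quantum register $Q$ at the decoder, and the following.

1. Positive semidefinite operators $\rho^y_m$ on $Q$, indexed by $m=(m_1,\dots,m_L)$ and measurable in $y$. They satisfy $\sum_m\operatorname{Tr}\rho_m^y=1$ and, for each $k$,
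$$\sum_{m_k}\rho^y_m\ \text{ does not depend on }y_k. \tag{1}$$
2. A measurement on $B=(M_1,\dots,M_L,Q)$ with finitely many outcomes, each labeled by a reconstruction $\hat y\in\mathbb R^{L\times n}$.

The sum rate is $\frac1n\sum_k\ln|\mathcal M_k|$. The state of $B$ given $y$ is $\rho^y=\sum_m|m\rangle\langle m|\otimes\rho_m^y$.

When $Q$ is trivial, $\rho_m^y$ is a conditional probability, namely a non-signaling box shared by the encoders. Our forward theorem uses only this case. Allowing $Q$ makes the converse cover entanglement as well: if all terminals share a quantum state and each encoder obtains its message by a local measurement depending on its observation, then (1) holds.

We use two distortion measures,
$$\frac1n\,\mathbb E\|\Pi(Y^n-\hat Y^n)\|^2
\qquad\text{and}\qquad
\frac1{n(L-1)}\,\mathbb E\|(I-\Pi)(Y^n-\hat Y^n)\|^2 .$$

**Definition 2.** $R_{\rm NS}(d_1,d_2)$ is the infimum of the limiting sum rates of code sequences whose two distortions are asymptotically at most $d_1$ and $d_2$. The corresponding infima for the CEO and direct problems are $R^{\rm CEO}_{\rm NS}(D)$ and $R^{\rm dir}_{\rm NS}(d)$.

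By time sharing, $R_{\rm NS}$ is convex.

### B. Distortion Parameters and the Unassisted Rate

For $q,w>0$, put
$$d_1(q)=\frac{\lambda q}{\lambda+q},\qquad d_2(w)=\frac{\sigma^2w}{\sigma^2+w}.$$
We have $\mathbb E[X|Y]=(\sigma_X^2/\lambda)\mathbf 1^TY$, and the residual $X-\mathbb E[X|Y]$ is independent of $Y$ and $B$. The CEO problem is therefore equivalent to constraining $d_1$ alone, through
$$D=\frac{\sigma_X^2\sigma^2}{\lambda}+\frac{L\sigma_X^4}{\lambda^2}\,d_1 .$$
Each nontrivial distortion $D\in(\sigma_X^2\sigma^2/\lambda,\ \sigma_X^2)$ corresponds to $d_1=d_1(q)$ for the unique $q>0$ with
$$\frac1D=\frac1{\sigma_X^2}+\frac{L}{\sigma^2+q}. \tag{2}$$
Without assistance, the minimum sum rate is [5], [6]
$$R^{\rm CEO}_{\rm cl}(D)=\frac12\ln\frac{\sigma_X^2}{D}+\frac L2\ln\Big(1+\frac{\sigma^2}{q}\Big). \tag{3}$$

### C. The Fisher Information Matrix of a Code

For a positive definite state $\rho$, let $g_\rho$ be the negative Hessian of the entropy at $\rho$. This is the Bogoliubov–Kubo–Mori metric. It is monotone: $g_{\mathcal E(\rho)}(\mathcal E(A),\mathcal E(A))\le g_\rho(A,A)$ for every channel $\mathcal E$ and traceless Hermitian $A$ [23]. For a probability vector $p$ it is the Fisher form $\sum_iA_i^2/p_i$, which is all that is needed when $Q$ is trivial.

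Let $K=[\kappa_1,\kappa_2]$ with $0<\kappa_1\le\lambda$ and $0<\kappa_2\le\sigma^2$. Write $Y^n=V+G$, where $V$ and $G$ are independent and have i.i.d. centered Gaussian columns with covariances $K_Y-K$ and $K$. Define
$$u_K(v)=\mathbb E\,\rho^{v+G},\qquad F(K)=\frac1nH(B|V)=\frac1n\,\mathbb E\,H(u_K(V)),$$
and define the $L\times L$ matrix $J(K)$ by
$$J(K)_{kl}=\frac1n\sum_{t=1}^n\mathbb E\,g_{u_K(V)}\big(\partial_{k,t}u_K(V),\,\partial_{l,t}u_K(V)\big).$$
Let $F_k$ and $J_k$ be the same quantities for $B_k\triangleq(M_{-k},Q)$.

**Lemma 1.** Suppose that $\rho^y\succeq cI$ for some $c>0$ and all $y$.

(a) Along any continuously differentiable path of matrices $K$, we have $dF=\frac12\operatorname{Tr}(J\,dK)$. Moreover, $F(K)\to\frac1nH(B|Y^n)$ as $K\to0$. The same statements hold for $F_k$, $J_k$, and $B_k$.

(b) $J\succeq J_k$ and $J_ke_k=0$.

(c) If the first distortion is at most $d_1(q)+\delta$, then
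$$\operatorname{Tr}(\Pi J)\ge\frac1{\kappa_1+q}-C\delta .$$
If the second is at most $d_2(w)+\delta$, then
$$\operatorname{Tr}((I-\Pi)J)\ge\frac{L-1}{\kappa_2+w}-C\delta .$$
Here $\delta\ge0$, and $C$ does not depend on $K$, $n$, or the code.

The proof is in Appendix B.

## III. Forward Theorem Based on Dependent Quantization Noise

### A. The Test Channel

Let $U=Y+Z$, where $Z\sim\mathcal N(0,K_Z)$ is independent of $Y$. Berger–Tung coding requires $K_Z$ to be diagonal. For any $K_Z$, however, the law of $U_{-k}$ given $Y$ does not depend on $Y_k$, so the test channel is itself non-signaling. The task is to compress its outputs while keeping this property.

### B. Main Result: Achievability

**Theorem 1.** For every positive definite $K_Z$, there are non-signaling codes with trivial $Q$ whose time-averaged error covariance tends to $(K_Y^{-1}+K_Z^{-1})^{-1}$ and whose limiting sum rate is at most
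$$h(U)-\sum_{k=1}^Lh(Z_k|Z_{-k})=\frac12\ln\det(K_Y+K_Z)+\frac12\sum_{k=1}^L\ln(K_Z^{-1})_{kk}. \tag{4}$$

The proof is in Appendix A. The rate (4) is the centralized rate $I(Y;U)$ plus $h(Z)-\sum_kh(Z_k|Z_{-k})$, which is Han's dual total correlation [24] of the noise.

The conditional entropies arise as follows. Whatever the other encoders output, encoder $k$ must have a codeword that completes their noise pattern. Its codebook therefore needs density about $e^{-nh(Z_k|Z_{-k})}$. Counting the typical tuples in the product of these codebooks gives (4).

## IV. Symmetric Configurations and Special Cases

Take $K_Z=[q,w]$. Theorem 1 gives $R_{\rm NS}(d_1(q),d_2(w))\le R(q,w)$, where
$$R(q,w)\triangleq\frac12\ln(\lambda+q)+\frac{L-1}2\ln(\sigma^2+w)+\frac L2\ln\frac{w+(L-1)q}{Lqw}. \tag{5}$$
For $w=q$ the noises are independent, and (5) reduces to (3). For $w>q$ they are negatively correlated.

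In the CEO problem $w$ is free. Differentiation gives
$$\frac{\partial R}{\partial w}=\frac{(L-1)\,\big(w(w-q)-L\sigma^2q\big)}{2w(\sigma^2+w)\big(w+(L-1)q\big)},$$
so the unique minimizer is
$$w^*=\tfrac12\Big(q+\sqrt{q^2+4L\sigma^2q}\Big)>q. \tag{6}$$

**Corollary 1.** For every $L\ge2$ and every nontrivial $D$,
$$R^{\rm CEO}_{\rm NS}(D)\le R(q,w^*)<R^{\rm CEO}_{\rm cl}(D).$$

## V. Converse Result and Complete Coding Theorems

### A. An Outer Bound

**Theorem 2.** Suppose that
$$0\le w-q\le L\sigma_X^2\qquad\text{and}\qquad w(w-q)\le L\sigma^2q. \tag{7}$$
Then $R_{\rm NS}(d_1(q),d_2(w))\ge R(q,w)$, and hence equality holds. If $w(w-q)=L\sigma^2q$, the lower bound holds with no constraint on the second distortion.

*Proof.* Consider a code of sum rate $R$. Mixing $\rho^y$ with a small multiple of the maximally mixed state preserves (1) and the rate, and changes the distortions by an arbitrarily small amount. We may thus apply Lemma 1. The terms $C\delta$ in part (c) contribute $O(\delta)$ to the final bound, uniformly in the code, and we omit them.

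*Step 1: Reduction to path integrals.* Let $K_0=[\sigma^2+w-q,\ \sigma^2]$. By (7), $0\prec K_0\preceq K_Y$. Let $V_0$ be the corresponding variable $V$.

By (1), the state of $Q$ does not depend on $y$. Therefore
$$\begin{aligned}
nR\ge H(M|Q)&=H(B)-H(B|V_0)+H(M|Q,V_0)\\
&\ge H(B)-H(B|V_0)+\sum_k\big(H(M_k|B_k,V_0)-H(M_k|B_k,Y^n)\big).
\end{aligned}$$
The last line uses the chain rule, strong subadditivity, and $H(M_k|B_k,Y^n)\ge0$, which holds because $M_k$ is classical. By Lemma 1(a),
$$R\ge\frac12\int_{K_0}^{K_Y}\operatorname{Tr}(J\,dK)+\frac12\int_{0}^{K_0}\sum_k\operatorname{Tr}\big((J-J_k)\,dK\big). \tag{8}$$

We write points of the path as $K=[\Lambda-q,\ \ell-w]$. Lemma 1(c) then reads
$$\operatorname{Tr}(\Pi J)\ge\frac1\Lambda,\qquad \operatorname{Tr}((I-\Pi)J)\ge\frac{L-1}{\ell}. \tag{9}$$
Set
$$\ell_0=\sigma^2+w,\qquad \ell_1=\frac{Lq\,\ell_0}{w+(L-1)q}.$$
Condition (7) gives $w\le\ell_1\le\ell_0\le\lambda+q$. Also, $\ell_1=w$ exactly when $w(w-q)=L\sigma^2q$. The path has three pieces, and both $\Lambda$ and $\ell$ are nondecreasing along it.

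*Step 2: A ray from $K=0$.* For $w<\ell\le\ell_1$, let $\Lambda=q\ell/w$. Then $\dot K\triangleq dK/d\ell=[q/w,1]$. By the Cauchy–Schwarz inequality,
$$\dot K\succeq\frac{e_ke_k^T}{(\dot K^{-1})_{kk}}=\frac{L}{w/q+L-1}\,e_ke_k^T .$$
Lemma 1(b) and (9) give
$$\sum_k\operatorname{Tr}\big((J-J_k)\dot K\big)\ge\frac{L\operatorname{Tr}J}{w/q+L-1}\ge\frac L\ell .$$
This piece contributes at least $\frac L2\ln(\ell_1/w)$ to (8).

*Step 3: An arc to $K_0$.* For $\ell_1<\ell\le\ell_0$, let
$$\Lambda=\frac{\ell^2}{L\ell_0-(L-1)\ell}. \tag{10}$$
At $\ell=\ell_1$ this equals $q\ell_1/w$, so the arc continues the ray. At $\ell=\ell_0$ it equals $\ell_0$, so the arc ends at $K_0$. With $j=\Lambda/\ell$, differentiation gives
$$\dot K=\big[\,2j+(L-1)j^2,\ 1\,\big].$$

We claim that, for every $k$,
$$\dot K\succeq j\,(e_k\mathbf 1^T+\mathbf 1e_k^T). \tag{11}$$
Let $f_1=\mathbf 1/\sqrt L$, and write $e_k=(f_1+\sqrt{L-1}\,f_2)/\sqrt L$ with $f_2$ a unit vector orthogonal to $f_1$. In the basis $(f_1,f_2)$, the difference of the two sides of (11) is
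$$\begin{pmatrix}(L-1)j^2&-j\sqrt{L-1}\\-j\sqrt{L-1}&1\end{pmatrix}\succeq0 .$$
On the orthogonal complement of $f_1,f_2$ the difference is the identity. This proves (11).

Since $J-J_k\succeq0$ and $J_ke_k=0$, it follows that
$$\sum_k\operatorname{Tr}\big((J-J_k)\dot K\big)\ge2j\sum_k\mathbf 1^TJe_k=2jL\operatorname{Tr}(\Pi J)\ge\frac{2L}{\ell}.$$
The arc contributes at least $L\ln(\ell_0/\ell_1)$.

*Step 4: A segment to $K_Y$.* Keep $\ell=\ell_0$ and increase $\Lambda$ from $\ell_0$ to $\lambda+q$. By (9), the first integral term in (8) is at least $\frac12\ln\frac{\lambda+q}{\ell_0}$.

Adding the three contributions,
$$R\ge\frac12\ln\frac{\lambda+q}{\ell_0}+L\ln\frac{\ell_0}{\ell_1}+\frac L2\ln\frac{\ell_1}{w}=R(q,w). \tag{12}$$
The second distortion was used only in Step 2, and that piece is empty when $\ell_1=w$. ∎

### B. Complete Coding Theorems

**Theorem 3 (CEO problem).** Let $q$ and $w^*$ be given by (2) and (6). If
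$$(\sigma^2-\sigma_X^2)\,q\le L\sigma_X^4, \tag{13}$$
then
$$\boxed{\,R^{\rm CEO}_{\rm NS}(D)=\frac12\ln\frac{\sigma^2+L\sigma_X^2+q}{\sigma^2+w^*}+L\ln\Big(1+\frac{\sigma^2}{w^*}\Big).} \tag{14}$$
In particular, (14) holds at every nontrivial distortion when $\sigma\le\sigma_X$.

*Proof.* Put $s=w^*/q>1$. Then $s(s-1)=L\sigma^2/q$ and $w^*-q=L\sigma^2/s$. Hence $w^*-q\le L\sigma_X^2$ is equivalent to $s\ge\sigma^2/\sigma_X^2$, which is equivalent to (13). Theorem 2 now applies with no second constraint, and it matches Corollary 1. Setting $\ell_1=w^*$ in (12) gives (14). ∎

**Corollary 2 (Many encoders).** For $0<D<\sigma_X^2$, let
$$x=\sigma^2\Big(\frac1D-\frac1{\sigma_X^2}\Big),\qquad s=\frac{1+\sqrt{1+4x}}2 .$$
If $s\ge\sigma^2/\sigma_X^2$, then
$$\inf_LR^{\rm CEO}_{\rm NS}(D)=\frac12\ln\frac{\sigma_X^2}{D}+s-1-\frac12\ln s. \tag{15}$$
For all $\sigma$ and $\sigma_X$, the least distortion at sum rate $R$ is therefore $(1+o(1))\,\sigma^2/R^2$ as $R\to\infty$.

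*Proof.* The rate is nonincreasing in $L$, since an encoder can stay silent. For $L>x$, (2) gives $L\sigma^2/q=xL/(L-x)$. Thus $w^*/q$ decreases to $s$, and (13) holds for all such $L$. Letting $L\to\infty$ in (14) gives (15). As $D\to0$, the condition on $s$ eventually holds, and (15) is asymptotic to $\sigma/\sqrt D$. ∎

Without assistance, the term $s-1-\frac12\ln s$ is replaced by $x/2$, and the distortion decays as $\sigma^2/(2R)$ [4].

**Theorem 4 (Direct problem).** For $0<d\le\sigma^2/2$,
$$R^{\rm dir}_{\rm NS}(d)=\min\big\{R(q,w):\ d_1(q)+(L-1)d_2(w)=Ld\big\}.$$

*Proof.* The error covariance $[d_1(q),d_2(w)]$ has all diagonal entries equal to $d$, so Theorem 1 gives achievability. Conversely, $R^{\rm dir}_{\rm NS}(d)$ is at least the infimum of $R_{\rm NS}(d_1,d_2)$ on the line $d_1+(L-1)d_2=Ld$.

Along this line, $w$ increases and $q$ decreases with $d_2$. Consider the segment from the point where $q=w$ to the point where $d_1=d_2=d$. On it,
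$$q\le w\le\sigma^2\qquad\text{and}\qquad 0\le\frac1q-\frac1w\le\frac1{\sigma^2}-\frac1\lambda .$$
These bounds give $w-q\le\lambda-\sigma^2$ and $w(w-q)/q\le\sigma^2$. So (7) holds, and $R_{\rm NS}=R$ on the segment.

Now write
$$R(q,w)=\frac12\ln\frac{\lambda}{d_1}+\frac{L-1}2\ln\frac{\sigma^2}{d_2}+\Gamma\Big(\frac wq\Big),\qquad
\Gamma(s)=\frac L2\ln\frac{s+L-1}{L}-\frac12\ln s .$$
The derivative of the first two terms with respect to $d_2$ is $\frac{L-1}2(1/d_1-1/d_2)$. It is negative at the first endpoint and zero at the second. The derivative of the last term is zero at the first endpoint and positive at the second.

The minimum over the segment is therefore attained in its interior. Since $R_{\rm NS}$ is convex, this local minimum is its minimum over the whole line. ∎

## VI. Examples and Discussion

### A. Examples

**Example 1 (Two encoders).** Let $L=2$, $\sigma=\sigma_X=1$, and $D=1/2$. Then $q=1$ and $w^*=2$. The unassisted sum rate is $1.5$ bits, and a single encoder seeing both observations needs $1$ bit. Non-signaling encoders need exactly $\frac12\log_2(27/4)\approx1.377$ bits.

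**Example 2 (Nearly centralized accuracy).** Let $q=\sigma^2$, so that $D$ is within a factor of two of the distortion attainable at unlimited rate. As $L\to\infty$, the unassisted rate is asymptotic to $\frac L2\ln2$, while (14) is asymptotic to $\sqrt L$. For $L=9900$ and $\sigma=\sigma_X=1$, we have $w^*=100$, and the two rates are about $3435.3$ and $100.8$ nats.

**Example 3 (High resolution).** Fix $L$ and let $q\to0$. Then $w^*\sim\sqrt{L\sigma^2q}$, and the saving $R^{\rm CEO}_{\rm cl}-R^{\rm CEO}_{\rm NS}$ tends to $\frac L2\ln L$.

### B. Very Noisy Observations at High Distortion

Condition (13) says that the components of $U$ are nonnegatively correlated. In that case $V_0$ can remove their dependence, because $K_0+K_Z=\ell_0I$. When $\sigma>\sigma_X$ and (13) fails, we do not know the exact rate.

Corollary 1 still applies in that range, and the arc still gives a lower bound. Let $w>0$ solve
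$$\frac{w^2}{q}-\frac{(\sigma^2+w)^2}{\lambda+q}=(L-1)\sigma^2,$$
and replace the constant $L\ell_0$ in (10) by $w^2/q+(L-1)w$. The resulting arc joins $0$ to $K_Y$ and has the same expression for $\dot K$. Steps 1 and 3 with $K_0=K_Y$ then give $R^{\rm CEO}_{\rm NS}(D)\ge L\ln(1+\sigma^2/w)$.

### C. Entanglement

Entanglement-assisted codes satisfy Definition 1. In their stated ranges, (14), (15), and Theorem 4 are therefore lower bounds for such codes, whatever state is shared and whether or not the decoder holds a finite-dimensional part of it. We do not claim that the boxes of Theorem 1 can be realized with entanglement.

## VII. Conclusions

We determined the non-signaling sum rate of the symmetric Gaussian CEO problem under (13), and that of the direct problem for $d\le\sigma^2/2$. In both cases a Gaussian test channel with negatively correlated noises is optimal, and a quantum register at the decoder brings no further gain. The range excluded by (13), unequal noise variances, the full rate region, and the exact entanglement-assisted rate remain to be found.

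## Appendix

### A. Proof of Theorem 1

*Discretization.* Round each component of $Y$ and $Z$ to the nearest multiple of $\Delta$, obtaining $\tilde Y$ and $\tilde Z$. Put $\tilde U=\tilde Y+\tilde Z$. Then
$$H(\tilde Z_k|\tilde Z_{-k})\ge h(Z_k|Z_{-k})-\ln\Delta,$$
$$H(\tilde U)\le\tfrac12\ln\det\!\Big(2\pi e\big(\operatorname{Cov}\tilde U+\tfrac{\Delta^2}{12}I\big)\Big)-L\ln\Delta .$$
Hence
$$\tilde R\triangleq H(\tilde U)-\sum_kH(\tilde Z_k|\tilde Z_{-k})$$
is at most (4) plus a term that vanishes with $\Delta$.

Clipping $\tilde Y$ and $\tilde Z$ at a large level changes their second moments and the entropies involving $\tilde Z$ by arbitrarily little. We may thus assume finite supports. Let $\mathcal U$ be a finite set containing every possible value of each $\tilde U_k$. From now on, $y$ denotes a quantized input block.

*Codebook generation.* Fix $\varepsilon\in(0,1)$, and choose $\eta\in(0,\varepsilon)$ with
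$$2^L\big((1+\eta)^L-1\big)\le\varepsilon^L. \tag{16}$$
Let $\mu$ be uniform on a type class whose type tends to the law of $\tilde Z$ and lies within its support. For $S\subseteq\mathcal L\triangleq\{1,\dots,L\}$, let $\mu_S$ be the marginal of $\mu$.

Form $\mathcal C_k$ by including each word of $\mathcal U^n$ independently with probability
$$p_k=\min\big\{1,\ e^{-n(H(\tilde Z_k|\tilde Z_{-k})-\varepsilon)}\big\},$$
independently over $k$. Put $\mathcal C_S=\prod_{k\in S}\mathcal C_k$ and
$$W_S(u_S|y_S)=\frac{\mu_S(u_S-y_S)}{\prod_{k\in S}p_k},\qquad W_\emptyset=1 .$$
Let $\mathcal T$ be the set of pairs $(y,u)$ whose joint type is within $\varepsilon$, in total variation, of the law of $(\tilde Y,\tilde U)$. Let $\mathcal T_U$ be its projection onto $u$.

**Claim 1.** For large $n$, there are codebooks with the following properties.

(i) For all $S$, $k\in S$, $y_S$, and $u_{S\setminus k}$, the sum $\sum_{u_k\in\mathcal C_k}W_S$ lies between $(1-\eta)W_{S\setminus k}$ and $(1+\eta)W_{S\setminus k}$.

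(ii) $\displaystyle\mathbb E\sum_{u\in\mathcal C_{\mathcal L}:\,(\tilde Y^n,u)\notin\mathcal T}W_{\mathcal L}(u|\tilde Y^n)\le\varepsilon$.

(iii) $|\mathcal T_U\cap\mathcal C_{\mathcal L}|\le2|\mathcal T_U|\prod_kp_k$.

*Proof.* If $W_{S\setminus k}=0$, then (i) is trivial. Otherwise, the law of $z_k$ under $\mu_S$, given $z_{S\setminus k}$, is uniform on a conditional type class. By [25, Ch. 2], the size $N$ of this class satisfies
$$N\ge e^{nH(\tilde Z_k|\tilde Z_{S\setminus k})-o(n)}\ge e^{nH(\tilde Z_k|\tilde Z_{-k})-o(n)} .$$
The ratio of the sum in (i) to $W_{S\setminus k}$ is a $\mathrm{Binomial}(N,p_k)$ variable divided by its mean. If $p_k=1$, the ratio is one. Otherwise the mean is at least $e^{n\varepsilon/2}$ for large $n$, and Chernoff's bound gives failure probability at most $2\exp(-\eta^2e^{n\varepsilon/2}/3)$. There are only exponentially many conditions, so (i) holds with probability tending to one.

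The codebook average of the left side of (ii) is $\Pr\{(\tilde Y^n,\tilde Y^n+Z')\notin\mathcal T\}$, where $Z'\sim\mu$ is independent of $\tilde Y^n$. This tends to zero by the law of large numbers. By Markov's inequality, (ii) holds with probability tending to one, and (iii) holds with probability at least $1/2$. ∎

*Encoding.* Fix such codebooks. Encoder $k$ obtains either a word of $\mathcal C_k$ or an abort symbol $\perp$. For $u_S\in\mathcal C_S$, the probability that the encoders in $S$ obtain $u_S$ and all others abort is defined as
$$P(u_S,\perp_{S^c}|\,y)=\sum_{T\supseteq S}(-1)^{|T\setminus S|}(1-\varepsilon)^{|T|}\sum_{u_{T\setminus S}\in\mathcal C_{T\setminus S}}W_T(u_T|y_T). \tag{17}$$

**Claim 2.** $P$ is a conditional probability distribution and satisfies (1) exactly.

*Proof.* By iterating (i), the inner sum in (17) equals $\theta_TW_S$ with $|\theta_T-1|\le(1+\eta)^L-1$. Also,
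$$\sum_{T\supseteq S}\big(-(1-\varepsilon)\big)^{|T\setminus S|}=\varepsilon^{L-|S|}\ge\varepsilon^L .$$
Together with (16), this shows that $P\ge0$.

For $k\notin S$, add the expression for $(u_S,\perp_{S^c})$ to those for $(u_{S\cup k},\perp_{(S\cup k)^c})$ over all $u_k\in\mathcal C_k$. Every term with $k\in T$ cancels. What remains is (17) for the other $L-1$ encoders, which does not involve $y_k$. This proves (1). Removing the encoders one at a time shows that the total mass is $W_\emptyset=1$. ∎

*Decoding and performance analysis.* Let $\hat U$ be the tuple of outputs. By (i) and (ii), with probability at least
$$(1-\varepsilon)^L\big((1-\eta)^L-\varepsilon\big)=1-O(\varepsilon),$$
no encoder aborts and $(\tilde Y^n,\hat U)\in\mathcal T$. By (iii),
$$H(\hat U)\le\ln2+\ln|\mathcal T_U\cap\mathcal C_{\mathcal L}|+O(\varepsilon)\,L\ln(|\mathcal U|^n+1)\le n\big(\tilde R+\delta(\varepsilon)\big)+o(n),$$
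where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$.

Apply independent copies of the box to many source blocks. The outputs form a finite memoryless source with $L$ components. By the Slepian–Wolf theorem [8, Ch. 10], they can be encoded separately and recovered with vanishing error probability at any sum rate above $H(\hat U)$ per block. Products of boxes and local processing preserve (1), so the result is a non-signaling code.

On each block the decoder applies $K_Y(K_Y+K_Z)^{-1}$ to $\hat U$ letter by letter, and it outputs zero if an encoder aborted. The reconstruction and $\tilde Y$ are bounded, so aborts, atypical blocks, and decoding errors change the error covariance by $O(\varepsilon)+o(1)$. Typical blocks give the single-letter error covariance up to $O(\varepsilon)$.

Finally, let $\varepsilon\to0$ and then refine the discretization. The error covariance tends to that of the linear estimate of $Y$ from $U$, which is $(K_Y^{-1}+K_Z^{-1})^{-1}$. ∎

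### B. Proof of Lemma 1

*(a)* For $K\succ0$, the function $u_K$ is smooth with bounded derivatives, and $u_K\succeq cI$. Differentiation under the expectation is therefore permitted. Let
$$\mathcal D=\frac12\sum_{k,l,t}\dot K_{kl}\,\partial_{k,t}\partial_{l,t}.$$
The heat equation gives $\dot u_K=\mathcal Du_K$, while the covariance of $V$ has derivative $-\dot K$. Hence
$$n\dot F=\mathbb E\big[H'(u_K)(\mathcal Du_K)-\mathcal D(H\circ u_K)\big]=\frac n2\operatorname{Tr}(J\dot K).$$
The last equality follows from the chain rule and $H''=-g$.

As $K\to0$, $u_K(V)=\mathbb E[\rho^{Y^n}|V]$ converges to $\rho^{Y^n}$ in mean. This is immediate for bounded uniformly continuous functions of $y$, and extends to bounded measurable ones by $L^1$ approximation. Continuity of the entropy gives the stated limit. The same proof applies to $B_k$.

*(b)* For $a\in\mathbb R^L$, apply the monotonicity of $g$ under discarding $M_k$ to the direction $\sum_la_l\partial_{l,t}u_K$. This gives $a^TJa\ge a^TJ_ka$. By (1), the state of $B_k$ does not depend on $y_k$, so its Gaussian smoothing does not depend on $v_k$. Thus $J_ke_k=0$.

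*(c)* Rotate to an orthonormal eigenbasis of $\Pi$, and consider one scalar coordinate $y=v+\gamma$ of $Y^n=V+G$, with reconstruction $\hat y$. Write $(\nu,\kappa,z)=(\lambda,\kappa_1,q)$ for the direction $\mathbf 1$, and $(\nu,\kappa,z)=(\sigma^2,\kappa_2,w)$ for the other directions. Let $\iota$ be the expected value of $g$ on the derivative of $u_K$ in this coordinate.

Let $p_o(V)$ be the conditional probability of the decoder's outcome $o$. Gaussian differentiation gives
$$\partial p_o(V)=\kappa^{-1}\,\mathbb E\big[\gamma\,\mathbb 1\{o\}\,\big|\,V\big].$$
By monotonicity under the measurement and $a^2\ge2af-f^2$, every square-integrable $f=f(V,o)$ satisfies
$$\iota\ge\mathbb E\sum_o\frac{(\partial p_o)^2}{p_o}\ge\frac2\kappa\,\mathbb E[f\gamma]-\mathbb E[f^2].$$

Take $f=(\theta\hat y-v)/(\kappa+z)$ with $\theta=(\nu+z)/\nu$. The Gaussian residual $\gamma-(\kappa/\nu)y$ is independent of $(Y^n,\hat y)$. Hence
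$$\mathbb E[\hat y\gamma]=\frac\kappa\nu\,\mathbb E[\hat yy],\qquad \mathbb E[\hat yv]=\frac{\nu-\kappa}{\nu}\,\mathbb E[\hat yy].$$
Using also $\mathbb E[v\gamma]=0$ and $\mathbb E[v^2]=\nu-\kappa$, we obtain
$$\iota\ge\frac{\theta^2\big(\nu-\mathbb E(y-\hat y)^2\big)-\nu+\kappa}{(\kappa+z)^2}
=\frac1{\kappa+z}-\frac{\theta^2}{(\kappa+z)^2}\Big(\mathbb E(y-\hat y)^2-\frac{\nu z}{\nu+z}\Big).$$
This bound is affine in the squared error. Averaging over time, summing over the relevant directions, and using $\theta^2/(\kappa+z)^2\le\theta^2/z^2$ proves (c). ∎
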